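\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fU}{\mathfrak{U}}

\begin{document}
\title{Quasi-projectivity of normal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a normal scheme of finite type over a quasi-excellent Noetherian base has only finitely many maximal quasi-projective open subschemes. The Chevalley-Kleiman criterion therefore holds for normal schemes of finite type over any quasi-excellent ring, in particular in mixed characteristic. Over a field, these results are due to Benoist, after Kleiman and W\l odarczyk. We also show that both statements fail over a general Noetherian base, and that they have no version without a base, even for regular excellent schemes.
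\end{abstract}

Fix a quasi-excellent Noetherian scheme $S$. An $S$-scheme of finite type is called quasi-projective if it carries an $S$-ample line bundle. Our main result is:

\begin{thm}\label{main}
A normal scheme $X$ of finite type over $S$ has only finitely many maximal quasi-projective open subschemes.
\end{thm}

We do not assume that $X$ is separated or flat over $S$, nor that $S$ contains a field or has finite dimension.

When $S$ is the spectrum of a field, this is Benoist's theorem (\cite{Ben} Theorems 1 and 9; see \cite{Bak} for a recent application). W\l odarczyk \cite{Wlo} had treated the complete normal varieties whose Weil divisors modulo Cartier divisors form a group of finite rank. Benoist's theorem also covers the bases that are quasi-projective over a field, but it does not apply over $\ZZ$, $\ZZ_p$ or $\mathbb{C}[[t_1,\dots,t_n]]$.

Theorem \ref{main} extends to all such rings the Chevalley-Kleiman criterion, due to Kleiman \cite{Kle} for complete $\QQ$-factorial varieties and to Benoist for normal varieties.

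\begin{cor}\label{CK}
Let $X$ be a normal scheme of finite type over a quasi-excellent ring. A subset $\Theta\subset X$ lies in a quasi-projective open subscheme if and only if each finite subset of $\Theta$ lies in an affine open subscheme. In particular, if $X$ is proper, it is projective if and only if each of its finite subsets lies in an affine open subscheme.
\end{cor}

Indeed, if $\Theta$ lies in none of the maximal quasi-projective open subschemes $V_1,\dots,V_m$, points $x_i\in\Theta\setminus V_i$ have no common affine neighbourhood. The converse is graded prime avoidance.

Normality is needed already over a field (\cite{Fer} 6.2, 6.3). One may still hope to allow any Noetherian base, or to dispense with the base altogether and ask for ample line bundles on normal excellent schemes. Neither is possible:

\begin{thm}\label{counter}
There are Noetherian separated schemes $X$ of finite dimension that have no ample line bundle, although each finite subset of $X$ lies in an affine open subscheme, and that are of either of the following kinds.
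\begin{enumerate}
\item[(i)] $X$ is normal, and is proper and birational over a normal Noetherian domain all of whose local rings are excellent.
\item[(ii)] $X$ is regular and excellent.
\end{enumerate}
\end{thm}

By the argument just given, such a scheme has infinitely many maximal open subschemes carrying an ample line bundle.

\vspace{1em}

Let us describe what changes when the base is not a field. On a projective normal variety, the Weil divisor classes that are algebraically equivalent to $0$ are parametrized by an abelian variety. Benoist uses this variety, through the work of Boissi\`ere, Gabber and Serman \cite{BGS}, for two purposes: to show that ampleness on an open subset depends on finitely many numerical invariants, and to control the loci where Weil divisors are not Cartier.

Over $S$ we have no such parameter space, and we have neither resolution of singularities nor regular alterations. We rely instead on Gabber's local uniformization. It is combined with a descent argument on a Riemann-Zariski space for the first purpose (Proposition \ref{numerical}), and with the theorem on formal functions for the second (Theorem \ref{centers}). We keep from Kleiman and W\l odarczyk the idea of combining divisors that are ample on different open subsets, and we organize it by means of Helly's theorem.

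\vspace{1em}

We shall deduce Theorem \ref{main} from the following statement.

\begin{prop}\label{helly}
Let $X$ be a normal integral separated $S$-scheme of finite type. There is an integer $h\geq 1$ with the following property. If $U\subset X$ is open, and if every set of at most $h$ points of $U$ lies in a quasi-projective open subscheme of $X$, then $U$ is quasi-projective.
\end{prop}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Suppose that the open subsets with a given property are those that contain none of finitely many finite sets $F_1,\dots,F_m$. Put $F=\bigcup F_i$. An open subset $U$ that is maximal with this property equals $X\setminus\overline{F\setminus U}$. Hence there are only finitely many such $U$.

This remark applies to separatedness. Let $\Delta\subset X\times_SX$ be the diagonal. An open subset $U$ is separated over $S$ if and only if $U\times_SU$ contains no generic point of the closed set $\overline{\Delta}\setminus\Delta$, that is, if and only if $U$ does not contain both projections of such a point. So $X$ has finitely many maximal separated open subschemes, and we may assume that $X$ is separated. We may also assume that it is connected, hence integral.

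Take $h$ as in Proposition \ref{helly}. With the product topology, $|X|^h$ is a Noetherian space, in which every irreducible closed subset has a generic point. The union of the $|V|^h$, for $V\subset X$ open and quasi-projective, is open. Its complement is therefore the closure of finitely many $h$-tuples $F_1,\dots,F_m$. By Proposition \ref{helly}, $U$ is quasi-projective if and only if $|U|^h$ misses this complement, that is, contains none of the $F_i$. The remark applies again.
\end{proof}

\vspace{1em}

We now collect the tools for the proof of Proposition \ref{helly}. Schemes of finite type over $S$ are quasi-excellent, so that their normalizations are finite and their regular loci are open. A compactification of an integral separated $S$-scheme of finite type is an integral proper $S$-scheme containing it as an open subscheme; one exists by Nagata's theorem. An open subset is \emph{big} if its complement has codimension $\geq 2$. An alteration is a proper, surjective, generically finite morphism of integral schemes.

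\begin{thm}[Gabber, \cite{ILO} VII 1.1 and II 3.2.1]\label{gabber}
Let $T$ be an integral quasi-excellent Noetherian scheme. There exist an alteration $\pi:Y\to T$ with $Y$ normal, a finite open cover $Y=\bigcup W_i$, and factorizations $W_i\to Y_i\to T$ of $\pi|_{W_i}$ into dominant morphisms, where $Y_i$ is integral, regular and of finite type over $T$.
\end{thm}

A line bundle on a proper $S$-scheme $Y$ is numerically trivial if it has degree $0$ on all the curves in the closed fibers. This may be checked after a proper surjective pull-back, and tensoring with such a line bundle preserves $S$-ampleness. The quotient of $\Pic(Y)$ by the numerically trivial line bundles is finitely generated. For these facts, see \cite{Kee} \S2 and Theorem 3.6.

We also need a known refinement of Chow's lemma.

\begin{lem}\label{chow}
Let $T$ be an integral proper $S$-scheme, and let $L$ be an $S$-ample line bundle on a nonempty open subscheme $V\subset T$. There is a proper birational morphism $\tilde T\to T$, which is an isomorphism over $V$, such that a positive power of $L$ extends to an $S$-ample line bundle on $\tilde T$.
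\end{lem}

\begin{proof}[\textbf{Proof}]
A power of $L$ defines an immersion of $V$ in $\PP(\mathcal{E})$ for some coherent sheaf $\mathcal{E}$ on $S$ (\cite{EGA} II 4.6.11, 5.3.2). Let $T_0$ be the closure of the image. The closure of $V$ in $T_0\times_ST$ is proper over $T_0$ and is an isomorphism over $V$. By Raynaud-Gruson (\cite{St} Tag 081T), it is dominated by a blow-up $\tilde T\to T_0$ with center disjoint from $V$. If $E$ is the exceptional divisor, $\cO(k)\otimes\cO(-E)$ is $S$-ample on $\tilde T$ for $k\gg0$.
\end{proof}

The next lemma plays the part of \cite{Ben} Lemma 6. It is in the spirit of Gabber's extension theorem in characteristic $0$ (\cite{Vie} \S5.1), and the ring $R$ in its proof is a local ring of a relative Riemann-Zariski space in the sense of \cite{Tem}.

Suppose that $S$ is affine. Let $X$ be normal, integral, separated and of finite type over $S$. Let $T$ be a normal compactification such that $T\setminus X$ is the support of an effective Cartier divisor, and let $\pi:Y\to T$ be an alteration with $Y$ normal. We write $Y^{(2)}$ for the normalization of the reduced closure of $(Y\times_TY)|_X$ in $Y\times_TY$, and $p_1,p_2:Y^{(2)}\to Y$ for the projections.

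\begin{lem}\label{descent}
Let $M$ be a line bundle on $X$, and let $N$ be an extension of $\pi^*M$ to a line bundle on $Y$. Assume that the resulting isomorphism $p_1^*N\simeq p_2^*N$ over $X$ extends to an isomorphism on $Y^{(2)}$.

Then there exist $n\geq1$, a normal compactification $T'$ of $X$ dominating $T$, and an extension $M'$ of $M^{\otimes n}$ to a line bundle on $T'$, such that $M'$ and $N^{\otimes n}$ have isomorphic pull-backs to the normalization $Y'$ of the component of $Y\times_TT'$ that dominates $Y$.
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $\fZ$ be the space of valuation rings of the function field of $Y$ that contain the image of $\cO(S)$. Let $T'$ run over the directed system of normal compactifications of $X$ dominating $T$. Recall that $\fZ$ is a spectral space and that the center maps $c_{T'}:\fZ\to T'$ are spectral, surjective and closed. A nonzero rational section $\sigma$ of $M^{\otimes n}$ is also a rational section of $N^{\otimes n}$. The set $\fU(\sigma)$ of those $\Lambda\in\fZ$ over which $\sigma$ generates $N^{\otimes n}$ is open.

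Fix $\Lambda_0\in\fZ$. Put $w_{T'}=c_{T'}(\Lambda_0)$, and let $R$ be the union of the local rings $\cO_{T',w_{T'}}$. We claim that there exist $n$ and $\sigma$ such that $\fU(\sigma)$ contains every $\Lambda\in\fZ$ that dominates $R$.

Let $t\in R$ be a local equation of the boundary divisor. If $t$ is a unit, a local generator of $M$ will do. Assume that it is not. A finitely generated ideal of $R$ containing a power of $t$ is principal: it comes from a coherent ideal on some $T'$ that is trivial on $X$, and the normalized blow-up of this ideal belongs to our system. As $R$ is local, it follows that for $a\in R$ and $l\geq 0$, one of $a$ and $t^l$ divides the other.

Put $J=\bigcap_lt^lR$. Then $J=tJ$, and every element of $R\setminus J$ divides a power of $t$. So $R[1/t]$ is local with maximal ideal $J$. Moreover, two elements of $R\setminus J$ generate a principal ideal, so that $\bar R=R/J$ is a valuation ring with fraction field $\kappa=R[1/t]/J$.

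Choose a generator $\mu$ of the pull-back of $M$ to $\Spec R[1/t]$. Since $\pi$ is proper and surjective, $\Spec\bar R\to T$ lifts to $v_1:\Spec\bar R_1\to Y$, where $\bar R_1$ is an extension of $\bar R$ to a finite extension $\kappa_1$ of $\kappa$. The lattice $v_1^*N$ is generated by $g\mu$ for some $g\in\kappa_1^*$. The value group of $\bar R$ has finite index in that of $\bar R_1$. Hence there exist $n\geq1$ and $f\in R[1/t]^*$ such that $\sigma=f\mu^{\otimes n}$ generates $v_1^*N^{\otimes n}$.

Now let $\Lambda\in\fZ$ dominate $R$, and put $\fq=\bigcap_lt^l\Lambda$. This is a prime ideal with $\Lambda_\fq=\Lambda[1/t]$ and $\fq\cap R=J$. So $\bar R_2=\Lambda/\fq$ is a second extension of the valuation ring $\bar R$, and it comes with a lift $v_2:\Spec\bar R_2\to Y$. The two extensions have a common extension $\bar R_3$ with algebraically closed fraction field. The morphism $(v_1,v_2):\Spec\bar R_3\to Y\times_TY$ has its generic point over $X$, hence lifts to $Y^{(2)}$. The hypothesis on $N$ then shows that $\sigma$ generates $v_2^*N^{\otimes n}$.

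Write $\sigma$ as $u$ times a generator of $N^{\otimes n}$ over $\Lambda$. Then $u\in\Lambda_\fq^*$, and the residue of $u$ is a unit of $\Lambda/\fq$. As $\fq\Lambda_\fq\subset\Lambda$, we get $u\in\Lambda^*$. This proves the claim.

The rings dominating $R$ form the filtered intersection of the sets $c_{T'}^{-1}(w_{T'})$. These sets are closed in the constructible topology, which is compact. Hence one of them lies in $\fU(\sigma)$. Since $c_{T'}$ is closed, we have $c_{T'}^{-1}(\Omega)\subset\fU(\sigma)$ for an open neighbourhood $\Omega$ of $w_{T'}$.

We now let $\Lambda_0$ vary and use the quasi-compactness of $\fZ$. We obtain a single $T'$, a single $n$, a finite open cover $T'=\bigcup\Omega_a$, and rational sections $\sigma_a$ of $M^{\otimes n}$ with $c_{T'}^{-1}(\Omega_a)\subset\fU(\sigma_a)$. A normal local domain is the intersection of the valuation rings that dominate it. Therefore $\sigma_a/\sigma_b$ is a unit on $\Omega_a\cap\Omega_b$, and $\sigma_a$ generates $M^{\otimes n}$ on $\Omega_a\cap X$ and $N^{\otimes n}$ on the inverse image of $\Omega_a$ in $Y'$. The line bundle $M'$ generated by $\sigma_a$ on $\Omega_a$ has the required properties.
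\end{proof}

The following consequence replaces \cite{Ben} Proposition 7.

\begin{prop}\label{numerical}
Let $X$ be a normal integral separated $S$-scheme of finite type. There is a subgroup $P\subset\Pic(X)$, with $(\Pic(X)/P)\otimes\QQ$ of finite dimension, such that the following holds. If $V\subset X$ is open, if $L$ is $S$-ample on $V$ and if $M\in P$, then $L\otimes M|_V$ is $S$-ample.
\end{prop}

\begin{proof}[\textbf{Proof}]
Relative ampleness is local on $S$. Intersecting finitely many subgroups, we may assume that $S$ is affine. Let $T$ be the normalized blow-up of the boundary in some compactification of $X$, and apply Theorem \ref{gabber} to $T$.

For a Cartier divisor $D$ on $X$, let $D_i$ be the closure in $Y_i$ of its pull-back. It is Cartier because $Y_i$ is regular. We impose three successive conditions on $D$. Each is the vanishing of a homomorphism to a finitely generated group, defined on the subgroup cut out by the previous conditions.

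First, we ask that the pull-backs of $D_i$ and $D_j$ agree on $W_i\cap W_j$ for all $i,j$. Their difference is in any case a combination of the finitely many prime divisors of $W_i\cap W_j$ that lie over $T\setminus X$. The $D_i$ then define a line bundle $N$ on $Y$ extending $\pi^*M$, where $M=\cO_X(D)$. Second, we ask that $N$ satisfy the hypothesis of Lemma \ref{descent}. The obstruction is a divisor on the normal scheme $Y^{(2)}$, again supported over $T\setminus X$. Third, we ask that $N$ be numerically trivial.

Let $P$ be the group of the line bundles $M$ so obtained. Then $\Pic(X)/P$ is finitely generated. For $M\in P$, Lemma \ref{descent} extends some $M^{\otimes n}$ to a line bundle $M'$ on a compactification $T'$. It is numerically trivial, because its pull-back to $Y'$ is. Given $V\neq\emptyset$ and $L$, Lemma \ref{chow} provides $\tilde T\to T'$ and an $S$-ample line bundle $H$ on $\tilde T$ extending some $L^{\otimes m}$. Then $H^{\otimes n}\otimes M'^{\otimes m}$ is $S$-ample on $\tilde T$, and it restricts to $(L\otimes M)^{\otimes mn}$ on $V$.
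\end{proof}

\vspace{1em}

We come to the loci where Weil divisors are not $\QQ$-Cartier. For a scheme $E$ over a ring $A$ and a point $z\in\Spec A$, we write $E_{(z)}=E\otimes_AA_z$, where $A_z$ is the local ring at $z$. We shall use the generic representability of the Picard functor: if $E$ is proper over an integral Noetherian scheme $Z$, then over a dense open subset of $Z$ the fppf Picard functor of $E/Z$ is represented by a disjoint union of quasi-projective schemes (\cite{SGA6} XII 1.2; see also \cite{Pic} Theorem 4.18.2).

\begin{lem}\label{finitelevel}
Let $I$ be a prime ideal of a Noetherian ring $A$, and let $\eta$ be the generic point of $Z=\Spec A/I$. Let $E$ be a proper scheme over $A/I^l$ for some $l$. After inverting an element of $A\setminus I$, the kernel of $\Pic(E_{(z)})\to\Pic(E_{(\eta)})$ is torsion for all $z\in Z$.
\end{lem}

\begin{proof}[\textbf{Proof}]
Let $\fn$ be the nilradical of $\cO_E$, and let $E^0=E_{\mathrm{red}}$. We may assume that the Picard functor of $E^0/Z$ is represented by a separated $Z$-scheme. Let $N\in\Pic(E_{(z)})$ be trivial on $E_{(\eta)}$. It defines a section of this scheme over $\Spec\cO_{Z,z}$, which is zero at $\eta$, hence zero. So the restriction of $N$ to $E^0_{(z)}$ becomes trivial after a faithfully flat extension of $\cO_{Z,z}$. By flat base change, its global sections generate it and form an invertible module over the semilocal ring $H^0(E^0_{(z)},\cO)$. This restriction is thus trivial, and $N$ comes from a class $\nu\in H^1(E_{(z)},1+\fn)$.

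If $k(\eta)$ has characteristic $p>0$, then $p$ is nilpotent on $E$, so $1+\fn$ is killed by a power of $p$ and we are done.

Suppose that $k(\eta)$ has characteristic $0$. Inverting finitely many integers, we may identify $1+\fn$ with $\fn$ by the logarithm. We may also assume that the finite $A$-module $H^1(E,\fn)$ injects into its localization at $\eta$. These reductions do not depend on $z$ or $N$. The reduced finite $k(\eta)$-algebra $H^0(E^0_{(\eta)},\cO)$ is \'etale. It lifts to a finite \'etale algebra over $A_\eta/I^lA_\eta$, and the infinitesimal lifting property shows that every function on $E^0_{(\eta)}$ lifts to $E_{(\eta)}$. Hence $H^1(E_{(\eta)},1+\fn)$ injects into $\Pic(E_{(\eta)})$. It follows that $\nu$ vanishes at $\eta$, so that $\nu=0$.
\end{proof}

For varieties, the next theorem goes back to Bingener and Flenner \cite{BF} in characteristic $0$ and to \cite{BGS} 6.7 in general. We state it as in \cite{Kol} Theorem 137.

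\begin{thm}\label{centers}
Let $X$ be a normal quasi-excellent Noetherian scheme. There is a finite set $\Sigma\subset X$ such that, for every Weil divisor $D$, the generic points of the closed subset where $D$ is not $\QQ$-Cartier belong to $\Sigma$.
\end{thm}

\begin{proof}[\textbf{Proof}]
Let $\Sigma$ be the set of all these generic points, and suppose that it is infinite. Take a minimal closed subset $Z$ such that $Z\cap\Sigma$ is infinite. It is irreducible, and each neighbourhood of its generic point $\eta$ contains infinitely many points of $Z\cap\Sigma$. We shall reach a contradiction by shrinking $X$ around $\eta$ until $Z\cap\Sigma\subset\{\eta\}$.

We may assume that $X=\Spec A$ is integral and that $Z$ is defined by a prime ideal $I$. As the regular locus is open, $I\neq0$. Apply Theorem \ref{gabber} to $X$, and let $E_n\subset Y$ be defined by $I^n\cO_Y$. By \cite{EGA} III 3.3.1 and 3.3.2, the graded modules
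$$\bigoplus_{n\geq0}H^1(Y,I^n\cO_Y)\quad\text{and}\quad Q(c)=\bigoplus_{n\geq0}H^1(Y,I^n\cO_Y/I^{n+c+1}\cO_Y)$$
are finitely generated over the Rees algebra of $I$, for every $c\geq0$.

The cokernels $C_n$ of $H^0(Y,\cO)\to H^0(E_n,\cO)$ form a graded submodule of the first one. Choose $c\geq1$ such that this submodule is generated in degrees $\leq c$. It is then killed by $I^c$, and for $n\geq c$ the image of the restriction map $C_{n+c}\to C_n$ lies in $I^cC_n=0$. Thus:
\begin{enumerate}
\item[(a)] for $n\geq c$, a function on $E_n$ that lifts to $E_{n+c}$ lifts to $Y$, and this remains true after any localization of $A$.
\end{enumerate}
Inverting an element of $A\setminus I$, we may also arrange that:
\begin{enumerate}
\item[(b)] $Q(c)$ injects into its localization at $\eta$;
\item[(c)] no point of codimension $1$ of $Y$ lies over $Z\setminus\{\eta\}$;
\item[(d)] the conclusion of Lemma \ref{finitelevel} holds for $E_{2c}$.
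\end{enumerate}
For (b), note that the kernel is finitely generated over the Rees algebra, hence killed by one element of $A\setminus I$. For (c), note that only finitely many points of codimension $1$ lie over $Z$.

Let $z\in Z\setminus\{\eta\}$, and replace $A$ by $A_z$. It suffices to show that a Weil divisor $D$ which is Cartier on $X\setminus\{z\}$ is $\QQ$-Cartier. Pull $D$ back to $Y\setminus\pi^{-1}(z)$, and let $D_Y$ be the closure in $Y$ of this pull-back. The same construction gives a Cartier divisor on the regular scheme $Y_i$. Its pull-back to $W_i$ agrees with $D_Y$ away from $\pi^{-1}(z)$, hence everywhere by (c). So $D_Y$ is Cartier. It is principal on $Y_{(\eta)}$, because $D$ is Cartier at $\eta$. By (d), there is $k\geq1$ such that $N=\cO_Y(kD_Y)$ has a generating section $s_{2c}$ on $E_{2c}$.

Suppose that $s_n$ generates $N$ on $E_n$, with $n\geq2c$. The obstruction to lifting $s_n|_{E_{n-c}}$ to $E_{n+1}$ lies in
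$$H^1(Y,N\otimes I^{n-c}\cO_Y/I^{n+1}\cO_Y).$$
The sheaf appearing here is killed by $I^{c+1}$, hence by $I^n$. So $s_n$ identifies this group with a graded piece of $Q(c)$. After localization at $\eta$, the line bundle $N$ is trivial and the obstruction vanishes by (a). By (b), it is zero. We obtain a generator $s_{n+1}$ of $N$ on $E_{n+1}$ that agrees with $s_n$ on $E_{n-c}$.

The sections $s_{n+c}|_{E_n}$, for $n\geq c$, form a compatible system. By the theorem on formal functions, some global section of $N$ agrees with $s_{2c}$ on $E_1$. It generates $N$ along the closed fiber, hence everywhere by properness. So $kD_Y$ is the divisor of a rational function $g$. As $\pi$ is finite over the points of codimension $1$ of $X$, the norm of $g$ has divisor $k\deg(\pi)D$.
\end{proof}

We can now put the two ingredients together.

\begin{proof}[\textbf{Proof of Proposition \ref{helly}}]
We first note that every nonempty quasi-projective open subscheme $V\subset X$ lies in a big one. Indeed, apply Lemma \ref{chow} to $V$ and to a compactification $T$ of $X$. The largest open subset of $X$ over which $\tilde T\to T$ is an isomorphism is quasi-projective and contains $V$. It is big because $X$ is normal.

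Let $\Sigma$ be as in Theorem \ref{centers}. For each of the finitely many nonempty open subsets $X'=X\setminus\overline{\Sigma'}$ with $\Sigma'\subset\Sigma$, choose $P(X')\subset\Pic(X')$ as in Proposition \ref{numerical}. Let $\rho$ be the largest dimension of the spaces $\mathcal{N}(X')=(\Pic(X')/P(X'))\otimes\QQ$. We show that $h=|\Sigma|+\rho+1$ has the required property.

Let $U\neq\emptyset$ be as in the statement, and put $X'=X\setminus\overline{\Sigma\setminus U}$, so that $U\subset X'$. Any $\rho+1$ points of $U$ lie, together with $\Sigma\cap U$, in a big quasi-projective open subscheme of $X$. Since $|U|^{\rho+1}$ is quasi-compact, finitely many such subschemes $V_1,\dots,V_m$ suffice for all choices of the points.

Choose a Weil divisor on $X$ that is Cartier and $S$-ample on $V_i$. It is Cartier at the points of $\Sigma\cap U$, hence $\QQ$-Cartier on $X'$ by Theorem \ref{centers}. A multiple of it defines a line bundle $L_i$ on $X'$ that is $S$-ample on $V_i\cap X'$.

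For $x\in U$, let $K_x\subset\mathcal{N}(X')$ be the convex hull of the classes of the $L_i$ such that $x\in V_i$. There are finitely many distinct sets $K_x$, and any $\rho+1$ of them have a common point. By Helly's theorem, which is valid over $\QQ$, they all have a common point. Let $L\in\Pic(X')$ represent a positive multiple of it.

For each $x\in U$, a positive power of $L$ is then congruent modulo $P(X')$ to a nonempty tensor product of line bundles $L_i$ with $x\in V_i$. Such a product is $S$-ample on
$$U_x=X'\cap\bigcap_{V_i\ni x}V_i,$$
which is a big open subset of $X'$ containing $x$. By Proposition \ref{numerical}, $L$ is $S$-ample on $U_x$.

It remains to check that $L$ is $S$-ample on $\Omega=\bigcup_xU_x$, which contains $U$ (compare \cite{Wlo} Lemma 2). We may assume that $S$ is affine. Let $s$ be a section on $U_x$ of a positive power of $L$, whose nonvanishing locus $(U_x)_s$ is affine. By normality, $s$ extends to $\Omega$. If $\Omega'\subset\Omega_s$ is an affine open subset, then $\Omega'\cap(U_x)_s$ is affine by separatedness, and is big in $\Omega'$. It has the same ring of functions as $\Omega'$, so it equals $\Omega'$. Hence $\Omega_s=(U_x)_s$ is affine. These open subsets cover $\Omega$, so $L$ is ample on $\Omega$.
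\end{proof}

\vspace{1em}

We end with the two counterexamples. In the first one, it is Theorem \ref{centers} that fails. The ring is made Noetherian by the localization method of Nagata and Hochster \cite{Hoc}.

\begin{proof}[\textbf{Proof of Theorem \ref{counter} (i)}]
Let $B$ be the polynomial ring over a field in the variables $x_{ij}$, where $i,j\geq0$ and $1\leq|i-j|\leq2$. We grade it by
$$G=\Big\{a\in\bigoplus_{i\geq0}\ZZ e_i\ :\ \sum_ia_i=0\Big\},\qquad\deg x_{ij}=e_i-e_j.$$
Let $A=B_0$. Let $\fp_i$ be the trace on $A$ of the ideal generated by the variables having $i$ as one of their two indices. These are pairwise incomparable primes. Let $R$ be the localization of $A$ at the complement of $\bigcup\fp_i$.

Fix $i$, and invert the elements $x_{jl}x_{lj}\in A\setminus\fp_i$ with $j,l\neq i$. The graph whose edges are the pairs $\{j,l\}$ with $1\leq|j-l|\leq2$ stays connected when the vertex $i$ is removed. Hence the monomials that become invertible have as degrees all the $a\in G$ with $a_i=0$. Multiplying the $x_{ij}$ and the $x_{ji}$ by such monomials, we get variables $\xi_1,\dots,\xi_r$ of one degree $g$ with $g_i=1$, and variables $\xi'_1,\dots,\xi'_r$ of degree $-g$. Here $2\leq r\leq4$, and $r=2$ if $i=0$.

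It follows that $A_{\fp_i}$ is the local ring at the vertex of the cone $\Spec K_i[\xi_\alpha\xi'_\beta]$ over $\PP^{r-1}\times\PP^{r-1}$, for some field $K_i$. This local ring is normal, excellent, of dimension $\leq7$, and regular away from its closed point. Its class group is $\ZZ$, and $(B_a)_{\fp_i}$ is a divisorial module of class $a_i$.

A nonzero element of $A$ lies in only finitely many $\fp_i$. So an ideal of $A$ contained in no $\fp_i$ has finitely many elements that do not all lie in any one $\fp_i$. They belong to the degree $0$ part $A'$ of a polynomial ring in finitely many of the variables, and almost all the $\fp_i\cap A'$ are zero. By prime avoidance in $A'$, the ideal is not contained in $\bigcup\fp_i$. The closed points $s_i$ of $\Spec R$ therefore correspond to the $\fp_i$. As their local rings are Noetherian and each nonzero element vanishes at finitely many of them, $R$ is Noetherian.

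Every divisorial ideal $\mathfrak{d}\subset R$ is isomorphic to some $B_a\otimes_AR$. To see this, choose generators of $\mathfrak{d}$ in $A$, and let $\phi$ be their greatest common divisor in the factorial ring $B$. It is homogeneous, say of degree $-a$. If $\fq\subset R$ is a prime of height $1$, then $B\otimes_AR_\fq$ has homogeneous units in all degrees, so it is a Laurent polynomial ring over $R_\fq$. In it, $\phi$ is associated to a generator of $\mathfrak{d}R_\fq$. Hence $\mathfrak{d}=\phi\,(B_a\otimes_AR)$. Consequently, the families of local classes at the $s_i$ of Weil divisors on $\Spec R$ are exactly the elements of $G$.

The module $B_{e_0-e_1}\otimes_AR$ is invertible away from $s_0$ and $s_1$. Blow it up over $\Spec R\setminus\{s_1\}$, and glue the result to $\Spec R\setminus\{s_0\}$. We get a proper birational morphism $X\to\Spec R$ with $X$ normal. It is a small resolution of the ordinary double point $s_0$, with exceptional curve $C\simeq\PP^1$, and it is an isomorphism elsewhere.

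A Weil divisor with local classes $a\in G$ is Cartier along $C$, of degree $a_0$ on $C$. It is Cartier at $s_j$, for $j\geq1$, if and only if $a_j=0$. Since $\sum a_i=0$, every line bundle on $X$ has degree $0$ on $C$, and none is ample.

On the other hand, for $j\geq1$, the class $e_0-e_j$ defines a line bundle on $X\setminus\{s_j\}$. It is ample on the fibers of the proper morphism from $X\setminus\{s_j\}$ to the quasi-affine scheme $\Spec R\setminus\{s_j\}$, so it is ample. A finite subset of $X$ avoids some $s_j$, hence lies in an affine open subscheme.
\end{proof}

In the second example, it is Proposition \ref{numerical} that has no analogue. The scheme will contain infinitely many complete curves $\gamma_j$ satisfying the numerical relation $\sum2^{-j-1}\gamma_j\equiv0$. We make it Noetherian by removing closed subsets with affine bundles, as in Jouanolou's trick, while taking care that the curves survive.

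\begin{proof}[\textbf{Proof of Theorem \ref{counter} (ii)}]
Let $G$ be the free abelian group with basis $(d_m)_{m\geq0}$. Let $G_n$ be the subgroup generated by $d_0,\dots,d_{n+1}$, and let $\mathbb{T}_n$ be the split torus over $\QQ$ with character group $G_n$. For $j\geq0$, define $a_j:G\to\ZZ$ by $a_j(d_m)=1$ if $m\neq j$, and $a_j(d_j)=1-2^{j+1}$. Then
\begin{equation}\label{relation}
\sum_{j\geq0}2^{-j-1}a_j(g)=0\quad\text{for all }g\in G.
\end{equation}
Put $d'_0=d_0+2d_1$, and $d'_m=d_m+2^{m+1}d_{m-1}$ for $m\geq1$. We have $a_m(d'_m)=1$, and for $m\geq 1$ we have $a_j(d'_m)>0$ unless $j=m-1$. We shall use variables $u_m,v_m$ of degree $d_m$ and $u'_m,v'_m$ of degree $d'_m$, and the ideals
$$I_m=(u_m,v_m,u_{m+1},v_{m+1}),\qquad\fc_m=(u_m,v_m,u'_m,v'_m).$$

\smallskip
\emph{The data.} We construct finitely generated $G_n$-graded $\QQ$-algebras $B_n$, with maps $B_{n-1}\to B_n$, and homogeneous ideals $H_n\subset B_n$. The scheme $\hat Y_n=\Spec B_n\setminus V(H_n)$ will be a $\mathbb{T}_n$-torsor over a smooth integral scheme $Y_n$. Each $g\in G_n$ then gives a line bundle $L_g$ on $Y_n$, and the elements of degree $g$ are sections of it.

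For each $j\geq0$, we also construct a field $K_{j,n}$ and a homomorphism $B_n\to K_{j,n}[s,t]$ extending the previous one. It will send the elements of degree $g$ to forms of degree $a_j(g)$ (so to $0$ if $a_j(g)<0$), and $H_n$ will have no zero on $\PP^1$. It thus defines a \emph{test curve} $\gamma_{j,n}:\PP^1_{K_{j,n}}\to Y_n$, on which $L_g$ has degree $a_j(g)$. The curves $\gamma_{j,n}$ with $j\geq n+2$ will all be equal, so that each $Y_n$ has finitely many test curves.

The variables $u_m,v_m,u'_m,v'_m$ are always sent to generic forms, whose coefficients are new indeterminates, when the prescribed degree is positive. In particular, $(u_m,v_m)$ has no zero on $\gamma_{j,n}$ if $j\neq m$, and $I_m$ and $\fc_m$ have no zero on any test curve.

\smallskip
\emph{The construction.} Let $B_0$ be the polynomial ring in the eight variables with $m=0,1$, and let $H_0=I_0\fc_0\fc_1$. At each point of $\hat Y_0$, the degrees of the nonvanishing variables generate $G_0$. So the action is free, and $Y_0$ exists.

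Let $n\geq1$. Let $\fa_n\subset B_{n-1}$ be an ideal generated by at most four homogeneous elements, with no zero on the test curves; it will be specified below. Put $B'_n=B_{n-1}[u_{n+1},v_{n+1},u'_{n+1},v'_{n+1}]$. Let $f_1,\dots,f_r$ be the products of generators that generate $H_{n-1}I_n\fc_{n+1}\fa_n\subset B'_n$. Let $w$ run over the six variables $u_m,v_m$ with $|m-n|\leq1$. For a large integer $k$, we set
$$B_n=B'_n[y_{w,i}]\Big/\Big(\sum_if_iy_{w,i}-w^k\Big)_w,\qquad H_n=I_n,$$
with $\deg y_{w,i}=k\deg w-\deg f_i$. Note that $r$ is bounded independently of $n$.

In $\Spec B_n$, we have $V(f_1,\dots,f_r)=V(I_n)$, and all six $w$ vanish on this set. The quotient $Y_n$ is therefore obtained as follows. Let $P_n$ be the $\PP^3$-bundle over $Y_{n-1}$ with coordinates $u_{n+1},v_{n+1},u'_{n+1},v'_{n+1}$, and let $P_n^0\subset P_n$ be the open subset where the $f_i$ do not all vanish. On $P_n^0$, the kernel $\mathcal{K}$ of $(f_i):\bigoplus L_{-\deg f_i}\to\cO$ is a vector bundle. Then $Y_n\to P_n^0$ is the fiber product of six torsors under the vector bundles $\mathcal{K}\otimes L_{k\deg w}$.

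Thus $Y_n\to Y_{n-1}$ is, Zariski-locally on $Y_n$, an open subset of an affine space, of relative dimension at most a constant $e$. Its nonempty fibers are geometrically integral. By induction $\Pic(\hat Y_n)=0$, so that every line bundle on $Y_n$ is some $L_g$. For each of the six $w$, the nonvanishing locus of $w$ in $Y_n$ is the affine scheme $\Spec B_n[1/w]_0$. Using the four generators of $I_{n-1}$, we see that $Y_n\to Y_{n-1}$ is affine for $n\geq2$.

Our rule for the new variables lifts the test curves to $P_n^0$. If $a_j(\deg w)<0$, then $w$ vanishes on the $j$-th curve, and we send the $y_{w,i}$ to $0$. Otherwise $a_j(\deg w)=1$. We take $k$ so large that, in all these finitely many cases, $\mathcal{K}\otimes L_{k\deg w}$ is globally generated on the curve. The corresponding torsor then has sections over the curve. They form an affine space, and we choose its generic point. This defines $\gamma_{j,n}$.

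\smallskip
\emph{The choice of $\fa_n$.} Call a point of $Y_m$ \emph{superfluous} if its closure meets no test curve. Each $Y_m$ is countable. By a diagonal procedure, we can assign to each superfluous point of each $Y_m$ its own step $n>m$, with $n\geq2$. If no point is assigned to step $n$, we take $\fa_n=(1)$.

Otherwise, let $Z\subset Y_{n-1}$ be the inverse image of the closure of the assigned point. It is disjoint from the test curves. Let $l\in\{n-1,n\}$. The curves with $j\neq l$ lie in the union of the two affine open subsets of $Y_{n-1}$ where $u_l\neq0$ or $v_l\neq0$. Graded prime avoidance, in the part of $B_{n-1}$ of degrees $\mathbb{N}d_l$, gives a homogeneous element that vanishes on $Z$ and is not identically zero on any of these curves. It then gives a second one that vanishes on $Z$ and at none of the finitely many zeros of the first on these curves. We let $\fa_n$ be generated by the four elements so obtained. The image of $Y_n$ in $Y_{n-1}$ then misses $Z$.

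\smallskip
\emph{A bound on codimensions.} Let $c_{j,n}$ be the maximum of $\codim\gamma_{j,n}(p)-\codim p$ over the points $p\in\PP^1_{K_{j,n}}$. We always have $c_{j,n}\leq c_{j,n-1}+e$. If $|j-n|\geq2$, all the choices made for the $j$-th curve at step $n$ are generic sections of globally generated vector bundles, or of torsors under such bundles. Their evaluation maps are smooth, so that
$$\PP^1_{K_{j,n}}\longrightarrow\PP^1_{K_{j,n-1}}\times_{Y_{n-1}}Y_n$$
is flat. The dimension formula for flat local homomorphisms then gives $c_{j,n}\leq c_{j,n-1}$. Each $j$ has at most three exceptional steps. Hence all the points of all the test curves have codimension at most $C=\dim Y_0+3e+1$.

\smallskip
\emph{The limit.} Let $X=\varprojlim_{n\geq1}Y_n$. It is an integral scheme, affine over $Y_1$. Let $\xi\in X$, with images $\xi_n\in Y_n$. No $\xi_n$ is superfluous, so $\codim\xi_n\leq C$. By flatness these codimensions are nondecreasing, so they are constant from some $n_0$ on. For $n>n_0$, the point $\xi_n$ is therefore the generic point of the fiber over $\xi_{n-1}$. This has three consequences.

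First, the reduced closure of $\xi$ is the scheme-theoretic inverse image of that of $\xi_{n_0}$, so its ideal is of finite type. By Cohen's theorem that a ring with finitely generated primes is Noetherian, $X$ is Noetherian.

Second, $\cO_{X,\xi}$ is the localization of $\cO_{Y_{n_0},\xi_{n_0}}[t_1,t_2,\dots]$ at the extension of the maximal ideal. It is regular of dimension $\leq C$, and it is essentially of finite type over $\QQ(t_1,t_2,\dots)$, hence excellent. For the same reason, the closure of $\xi$ is regular above the smooth locus of the closure of $\xi_{n_0}$. So every integral closed subscheme of $X$ has a dense regular open subset. In characteristic $0$, this implies that all $X$-schemes of finite type have open regular locus (\cite{EGA} IV 6.12.4). Thus $X$ is regular, excellent and of finite dimension.

Third, $u_{n+1}$ does not vanish at $\xi$ for $n>n_0$, as it is a coordinate on the fibers of $P_n$. The nonvanishing locus of $u_m$ in $X$ is affine, and it contains any given finite set when $m\gg0$. In particular, $X$ is separated.

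Finally, every line bundle on $X$ comes from some $Y_n$, so it is some $L_g$. In the limit, the test curves give morphisms $\gamma_j$ from projective lines to $X$, with $\deg\gamma_j^*L_g=a_j(g)$. If $L_g$ is globally generated, these degrees are $\geq0$, so they all vanish by (\ref{relation}). If $L_g$ were ample, this would apply to $L_{lg}$ and to $L_{lg+d_0}$ for $l\gg0$. We would get $a_0(d_0)=0$, whereas $a_0(d_0)=-1$.
\end{proof}

\end{document}
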